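\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}

\title{Divisibility of a Sparse Polynomial by a Quadric in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f,h\in\Q[x_1,\ldots,x_n]$ with $\deg h\le d$, and let $N$ bound $n$, the degree and number of terms of $f$, and the bit lengths of all coefficients. We study deterministic algorithms that decide whether $h$ divides $f$. We obtain the running times
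\[
N^{O(1)}\quad\text{for }d=2,
\qquad
N^{O(\log\log N)}\quad\text{for each fixed }d\ge3.
\]
The previous bound in both cases, due to Forbes, was $N^{O(\log N)}$. It follows that all quadratic factors of a sparse polynomial can be found in deterministic polynomial time. The proof views the quotient as a solution of a lattice relation. Its main tool is an uncertainty principle, reminiscent of Li's Pascal uncertainty principle, which shows that the support of a multiple of a power of $h$ cannot be covered by a few small simplices.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
f=\sum_\gamma f_\gamma x^\gamma,
\qquad
h=\sum_{|\beta|\le d}h_\beta x^\beta
\]
be polynomials in $n$ variables with rational coefficients. We regard $d$ as fixed. The polynomial $f$ is given by the list of its terms, and $N$ bounds the length of this list, the degree of $f$, the number of variables, and the bit lengths. Then $h$ divides $f$ exactly when some finitely supported function $g$ on $\Z_{\ge0}^n$, extended by zero, satisfies
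\begin{equation}\label{eq:relation}
\sum_\beta h_\beta\,g(\gamma-\beta)=f_\gamma
\qquad\text{for all }\gamma.
\end{equation}
Away from at most $N$ points, this is a cancellation relation. We ask how fast a deterministic algorithm can decide whether it has a solution.

Theorem~\ref{thm:main} gives polynomial time when $d=2$. For fixed $d\ge3$ it gives time $N^{O(\log\log N)}$. We do not reach polynomial time in that case, and Section~\ref{sec:limits} identifies the missing estimate.

For $d=1$, polynomial time follows from the identity tests of Saha, Saptharishi, and Saxena \cite{SSS}. For $d\ge2$, the closest earlier work is that of Forbes \cite{Forbes}. He reduced divisibility to an identity test and used shifted partial derivatives to obtain time $N^{O(\log N)}$. To our knowledge this has remained the best bound, even for quadrics; see \cite[Theorem~2.36]{BKRS} for a recent statement.

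The question comes from the factorization of sparse polynomials. Von zur Gathen and Kaltofen \cite{GK} gave a randomized algorithm for that problem and showed that factors can have superpolynomially many terms. Bhargava, Saraf, and Volkovich \cite{BSV} obtained a quasipolynomial bound on the size of factors, and a deterministic algorithm, when the degree in each variable is bounded. Recent work in that setting includes \cite{CS,BKRS}. Without a bound on individual degrees, factors of constant degree can be found in deterministic quasipolynomial time, by work of Kumar, Ramanathan, and Saptharishi \cite{KRS} and of Dutta, Sinhababu, and Thierauf \cite{DST}. These algorithms produce candidates and then test each of them for divisibility.

Long division does not settle the problem, because we have no polynomial bound on the number of terms of the quotient. In characteristic $p$ there is none: the quotient of $x_1^p+\cdots+x_n^p$ by $x_1+\cdots+x_n$ contains every monomial of degree $p-1$. To limit the quotient, we must therefore use \eqref{eq:relation} in a way that is special to characteristic zero.

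We take the lattice viewpoint from Li's work on discrete unique continuation \cite{Li}. For $h=x_1+\cdots+x_n$, the homogeneous form of \eqref{eq:relation} is, after a reflection, the simplex relation studied there. Li converts that relation into a polynomial identity and applies his \emph{Pascal uncertainty principle},
\begin{equation}\label{eq:pascal}
\wt(q(y))+\wt(q(y+1))\ge\deg q+2
\qquad(q\ne0),
\end{equation}
where $\wt$ counts terms. He extends this inequality one coordinate at a time, and then compares two coordinate facets to obtain a lower bound for a support.

Inequality \eqref{eq:pascal} itself does not apply to a nonlinear $h$. One of its consequences is that a nonzero multiple of $(y-1)^K$ has more than $K$ terms, a fact that goes back to Haj\'os \cite{Hajos}. We prove a version with $y-1$ replaced by a polynomial $h$ in many variables. As in \cite{Li}, the proof tensorizes a one-variable estimate and sums over subsets of the coordinates.

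In the application, two disjoint sets of coordinates play a role loosely analogous to that of Li's two facets. Suppose that the support of $f/h$ reached far from that of $f$ in the first set. We would then obtain a multiple of a power of $h$ whose support, in the second set, is too concentrated for the uncertainty principle. It follows that the support of the quotient lies on a hypersurface of low degree. The existence of such a hypersurface can be tested by linear algebra, without computing the quotient, and it characterizes divisibility. This argument needs $h$ to involve many variables. When it involves few, we use a separate test based on an integral of a square.

Section~\ref{sec:main} states the theorem and the main estimates. Section~\ref{sec:poles} gives the criterion for divisibility. Sections~\ref{sec:uncertainty} and~\ref{sec:stable} prove the uncertainty principle, and Section~\ref{sec:cover} applies it to the quotient. Section~\ref{sec:few} treats divisors in few variables. Section~\ref{sec:proof} assembles the algorithm, and Section~\ref{sec:limits} discusses optimality.

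\section{Main result and the uncertainty method}\label{sec:main}

\subsection{Notation and main theorem}

We use multi-index notation and write $[n]=\{1,\ldots,n\}$. The support $\supp f$ is the set of exponents occurring in $f$, and $\wt(f)=|\supp f|$. For $J\subseteq[n]$, the subscript in $x_J$ or $\alpha_J$ denotes restriction to $J$. The Euler operators are $\theta_i=x_i\partial_{x_i}$, so that
\[
P(\theta_J)\,x^\alpha=P(\alpha_J)\,x^\alpha
\]
for every polynomial $P$. Put
\[
\Delta_r=\{\nu\in\Z_{\ge0}^n:|\nu|\le r\},
\qquad
\D=\{\zeta\in\C:|\zeta|\le1\}.
\]
A polynomial of degree $d$ is \emph{$m$-spread} if $m$ of its monomials of degree $d$ are pairwise coprime. Set
\[
\chi(d)=1\quad(d\le2),
\qquad
\chi(d)=32d\quad(d\ge3).
\]

A rational polynomial has \emph{size at most $N$} if its number of variables, number of terms, degree, and coefficient bit lengths are at most $N$. We assume $N\ge16$, and running times count bit operations. Constants $C,c>0$ and implied constants depend only on $d$.

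\begin{theorem}[Divisibility by a polynomial of fixed degree]\label{thm:main}
Fix $d\ge1$. There is a deterministic algorithm which, given $f,h\in\Q[x_1,\ldots,x_n]$ of size at most $N$ with $h\ne0$ and $\deg h\le d$, decides whether $h$ divides $f$. Its running time is
\begin{equation}\label{eq:times}
N^{O(1)}\quad\text{if }d\le2,
\qquad
N^{O(\log\log N)}\quad\text{if }d\ge3.
\end{equation}
For $d\ge3$, the time is still $N^{O(1)}$ unless some irreducible factor of $h$ of degree at least three involves between $\log N$ and $C(\log N)^{32d}$ variables.

All irreducible factors of $f$ of degree at most $d$, with their multiplicities, can also be found deterministically within the bounds \eqref{eq:times}.
\end{theorem}

\subsection{Powers and coefficient supports}

Let $h$ be $m$-spread of degree $d$, and let $R$ be a nonzero multiple of $h^{2k}$. Degree considerations show that $\supp R$ is not contained in one translate of $\Delta_{(2d-1)k}$. Proposition~\ref{prop:cover} shows that many translates are needed. If $k\ge C$ and $m\ge Ck^{\chi(d)}$, then
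\begin{equation}\label{eq:overview}
\supp R\subseteq F+\Delta_{(2d-1)k}
\quad\Longrightarrow\quad
|F|\ge(m/k)^{ck}.
\end{equation}
Nothing is assumed about the degree or the number of terms of the cofactor $R/h^{2k}$.

To prove \eqref{eq:overview} we use the \emph{truncated degree}
\[
\deg_LR=\max_{\alpha\in\supp R}\ \sum_i\min(\alpha_i,L).
\]
A large exponent in a single variable contributes little to this quantity. We first show that multiples of $h^K$ have truncated degree close to $dK$ or larger. We then show that a small set $F$ would produce a multiple with smaller truncated degree.

\subsection{From supports to a divisibility test}

Let $h$ be irreducible and involve $n$ variables, with $n$ large compared with $(\log N)^{\chi(d)}$. We construct a set $J$ and an integer
\[
k\asymp\frac{\log N}{\log(n/\log N)}
\]
for which
\begin{equation}\label{eq:criterion}
h\mid f
\quad\Longleftrightarrow\quad
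P(\theta_J)(f/h)=0\ \text{ for some }P\ne0\text{ with }\deg P\le2k.
\end{equation}
The forward implication comes from \eqref{eq:overview}. The reverse implication holds because a pole cannot be annihilated by such an operator. After clearing denominators, the right side of \eqref{eq:criterion} is a linear system of size $N^{O(1)}$.

Euler operators were also used by Bl\"aser, Dutta, Dutta, and Jindal \cite{BDDJ} in their shift equivalence test for sparse polynomials, there to isolate individual monomials.

\subsection{Comparison with Forbes's test}

Forbes shows that nondivisibility remains visible on some set of $O(\log N)$ variables. His bound has two quasipolynomial costs: the number of such sets, and the test on each set. Lemma~\ref{lem:moments} removes the second cost. The criterion \eqref{eq:criterion} removes the first whenever it applies. For quadrics, these two arguments cover all values of $n$. For $d\ge3$, we use Forbes's lemma in the range between them.

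\section{Euler operators and poles}\label{sec:poles}

Let $\Lambda(q)\subseteq\C^n$ be the span of the differences of elements of $\supp q$. The next lemma is a known property of the logarithmic Gauss map. We include a proof, based on the classical linearity of Gauss fibers \cite{GH}.

\begin{lemma}\label{lem:gauss}
Let $q\in\C[x]$ be irreducible and not a monomial. If $P$ is homogeneous and $q$ divides $P(\theta_1q,\ldots,\theta_nq)$, then $P$ vanishes on $\Lambda(q)$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{u\in\C^n:q(e^u)=0\}$. At $u\in\Sigma$, the vector
\[
(\theta_iq)_i=\sum_\beta q_\beta e^{\beta\cdot u}\beta
\]
is normal to $\Sigma$. It lies in $\Lambda(q)$ because its scalar coefficients sum to zero. Work on a small open subset of $\Sigma$ where this vector is nonzero and the resulting map to $\mathbb P(\Lambda(q))$ has constant rank $r$. Parametrize the image by $[\xi(t)]$, $t\in\C^r$, with $\xi,\partial_1\xi,\ldots,\partial_r\xi$ independent.

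On $\Sigma$ we have $\xi(t(u))\cdot du=0$. Hence $\xi(t)\cdot u$ is constant on each fiber, say equal to $b(t)$. Differentiating gives $\partial_a\xi\cdot u=\partial_ab$ for $1\le a\le r$. These $r+1$ equations define an affine space of the same dimension $n-1-r$ as the fiber. Thus the fiber through $u$ is open in an affine space $u+E$.

Choose $u$ so that the only subsums of $q$ vanishing at $e^u$ are those divisible by $q$. By degree, these are $0$ and $q$. Group the exponents of $q$ according to their restrictions to $E$. Since $q(e^{u+v})=0$ for all $v\in E$, independence of exponentials shows that each group gives a subsum vanishing at $e^u$. There is therefore only one group, and $E$ annihilates $\Lambda(q)$. This gives $r\ge\dim\Lambda(q)-1$. The image is thus open in $\mathbb P(\Lambda(q))$, and $P$ vanishes on it.
\end{proof}

\begin{proposition}\label{prop:sound}
Let $h\in\Q[x]$ be irreducible and not a monomial, and suppose that $\Lambda(h)$ projects onto $\C^J$. If $f\in\Q[x]$ and $P(\theta_J)(f/h)=0$ for some $P\ne0$, then $h\mid f$.
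\end{proposition}

\begin{proof}
Up to a scalar, $h$ is the product of the distinct Galois conjugates of an irreducible $q\in\C[x]$. These have the same support, so the Newton polytope of $h$ is a dilate of that of $q$, and $\Lambda(q)=\Lambda(h)$.

Suppose $h\nmid f$. Then $q\nmid f$, so $f/h=a/q$, where the rational function $a$ has neither a zero nor a pole along $q$. Let $P_r$ be the leading form of $P$, of degree $r$. Up to terms with a pole of order at most $r$ along $q$,
\[
P(\theta_J)(a/q)=(-1)^rr!\,\frac{a\,P_r\bigl((\theta_jq)_{j\in J}\bigr)}{q^{r+1}}.
\]
Hence $q$ divides $P_r((\theta_jq)_{j\in J})$. Lemma~\ref{lem:gauss} and the assumption on $J$ give $P_r=0$, a contradiction.
\end{proof}

\section{An uncertainty principle for the truncated degree}\label{sec:uncertainty}

Call a form $h$ of degree $d$ \emph{$(j,\eta)$-stable} if there is $z\in\D^n$ with $h(z)\ne0$ such that
\begin{equation}\label{eq:stable}
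|h(\lambda z+v)-\lambda^dh(z)|\le\eta|h(z)|
\quad\text{whenever}\quad
|\lambda|\le1,\quad\|v\|_\infty\le2,\quad\|v\|_1\le j.
\end{equation}
Near the line through $z$, such a form behaves like $\lambda^d$, even if a few coordinates are moved far.

\begin{lemma}\label{lem:uncertainty}
Given $d,L\ge1$, there is $\rho_0>0$ with the following property. Let $K\ge1$ and $0<\rho\le\rho_0$ satisfy $n\rho^L\le K$. If a form $h$ of degree $d$ in $n$ variables is $(dK\log(1/\rho),\rho^d)$-stable, then every nonzero multiple $R$ of $h^K$ satisfies
\[
\deg_LR>\bigl(d-\tfrac14\bigr)K.
\]
\end{lemma}

\begin{proof}
Assume $\rho\le1/8$. Put $j=dK\log(1/\rho)$, write $R=h^Kw$, and normalize $h(z)=1$. Define
\[
\delta(y)=\min_{|\lambda|\le1}\|y-\lambda z\|_1,
\qquad
M=\max_{y\in\D^n}|R(y)|e^{-\delta(y)}>0.
\]
Fix $x\in\D^n$ attaining $M$, and $\lambda$ attaining $\delta(x)$.

We first bound $R$ at points obtained by shrinking most coordinates of $x$. Let $|\tau|=\rho$ and $W\subseteq[n]$. Suppose that $y\in\D^n$ satisfies $y_i=\tau x_i$ for $i\notin W$, and put $\sigma=\rho\,\delta(x)+2|W|$. We claim that
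\begin{equation}\label{eq:small}
|R(y)|\le Me^{2\sigma}(4^{d+1}\rho^d)^K.
\end{equation}
Let $z'$ agree with $z$ outside $W$ and vanish on $W$. For $|\zeta|\le1$, the point $y_\zeta=y+\zeta z'/2$ lies in $\D^n$, and
\[
y_\zeta=(\tau\lambda+\zeta/2)z+v,
\qquad\|v\|_\infty\le2,\quad\|v\|_1\le\sigma.
\]
In particular, $|R(y_\zeta)|\le Me^\sigma$. If $\sigma>j$, this proves \eqref{eq:small}, because $e^{-j}=\rho^{dK}$. If $\sigma\le j$, then \eqref{eq:stable} gives
\[
|h(y)|\le2\rho^d,
\qquad
|h(y_\zeta)|\ge4^{-d}-\rho^d\ge\tfrac12\,4^{-d}
\quad(|\zeta|=1).
\]
The maximum principle for $\zeta\mapsto w(y_\zeta)$ yields $|w(y)|\le Me^\sigma(2\cdot4^d)^K$, and \eqref{eq:small} again follows.

We now tensorize a one-variable decomposition. Let $T_\tau$ be the linear operator with $T_\tau t^a=\tau^{\min(a,L)}t^a$. For $\phi=\sum\phi_at^a$, put $\psi=\sum_{a\ge L}\phi_at^{a-L}$. Then
\[
T_\tau\phi(t)=\phi(\tau t)+\tau^Lt^L\bigl(\psi(t)-\psi(\tau t)\bigr).
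\]
Cauchy's estimates give $\max_\D|\psi|\le(L+1)\max_\D|\phi|$. Thus the second summand is $\tau^L$ times an operator of norm at most $2L+2$ for the maximum norm on $\D$.

Apply $T_\tau$ to $R$ in every variable and evaluate at $x$. The result is
\[
p(\tau)=\sum_\alpha R_\alpha x^\alpha\,\tau^{\sum_i\min(\alpha_i,L)},
\]
a polynomial of degree at most $\deg_LR$ with $p(1)=R(x)$. Expand it according to the set $W$ of variables in which the second summand is chosen. For $|\tau|=\rho$, estimate \eqref{eq:small} gives
\begin{align*}
|p(\tau)|
&\le\sum_{W\subseteq[n]}\bigl((2L+2)\rho^L\bigr)^{|W|}\,
Me^{2\rho\delta(x)+4|W|}(4^{d+1}\rho^d)^K\\
&\le Me^{\delta(x)}(4^{d+1}\rho^d)^K\exp\bigl((2L+2)e^4n\rho^L\bigr)\\
&\le|p(1)|\,(A\rho^d)^K,
\end{align*}
where $A$ depends only on $d$ and $L$. On the other hand, the maximum principle outside the circle $|\tau|=\rho$ gives
\[
0<|p(1)|\le\rho^{-\deg_LR}\max_{|\tau|=\rho}|p(\tau)|.
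\]
If $\deg_LR\le(d-\frac14)K$, these inequalities imply $A\rho^{1/4}\ge1$. This is false when $\rho_0$ is small.
\end{proof}

\section{Stability of spread forms}\label{sec:stable}

Multiplying the variables by positive constants does not change any support. We use this freedom to make a spread form stable. The choice of constants follows the usual variational approach to matrix scaling. The truncation in the quadratic case is borrowed from proofs of Grothendieck's inequality; see \cite{AN}.

\begin{lemma}\label{lem:stable}
Let $h$ be an $m$-spread form of degree $d$ in $n\le2dm$ variables, with $m\ge C$. After rescaling the variables, $h$ is $(j,\eta)$-stable for every $1\le j\le m$, where
\[
\eta=C\sqrt{j/m}\quad(d\le2),
\qquad
\eta=Cj^dm^{-1/4}\quad(d\ge3).
\]
\end{lemma}

\begin{proof}
If $d=1$, rescale so that all nonzero coefficients have modulus one, and choose $z$ with $h(z)\ge m$. The left side of \eqref{eq:stable} is at most $j$, which proves this case.

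Let $d\ge2$, and let $b$ be the average of the exponents of $m$ pairwise coprime monomials of $h$. Then $b_i\le d/m$. Consider any norm on forms of degree $d$ that is smooth away from zero, and put
\[
\Phi(t)=\log\|h(e^{t_1}x_1,\ldots,e^{t_n}x_n)\|.
\]
For each $\beta\in\supp h$, the function $\Phi(t)-\beta\cdot t$ is bounded below. Hence so is $\Phi(t)-b\cdot t$. A smooth function that is bounded below has points where its gradient is arbitrarily small. After rescaling, we may therefore assume that
\begin{equation}\label{eq:balanced}
\partial_{t_i}\Phi(0)\le2d/m\qquad(i\in[n]).
\end{equation}

\emph{The case $d=2$.}
Write $h(x)=x^{\mathsf T}Hx$ with $H$ symmetric. Use the norm $(\tr(H^*H)^q)^{1/2q}$, where the integer $q$ is so large that $n(3/4)^{2q}\le1/3$. Set
\[
X=(H^*H)^q/\tr(H^*H)^q.
\]
Since $HH^*=\overline{H^*H}$, differentiation gives $\partial_{t_i}\Phi(0)=2X_{ii}$. Thus $X_{ii}\le2/m$.

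Normalize the operator norm of $H$ to be one. Takagi's factorization provides orthonormal eigenvectors $v_a$ of $H^*H$ such that $v_a^{\mathsf T}Hv_{a'}$ is the singular value $\sigma_a$ if $a=a'$, and is zero otherwise. Then $X=\sum p_av_av_a^*$, with $p_a=\sigma_a^{2q}/\sum_{a'}\sigma_{a'}^{2q}$. The choice of $q$ gives $\sum p_a\sigma_a\ge\frac34\cdot\frac23=\frac12$.

For independent random signs, let $\xi=\sum\pm\sqrt{p_a}\,v_a$. We always have $\|\xi\|_2=1$ and $h(\xi)\ge1/2$. Moreover,
\[
\E\sum_i|\xi_i|^4\le3\sum_iX_{ii}^2\le6/m.
\]
Fix signs for which $\sum|\xi_i|^4\le6/m$. Obtain $\xi'$ by replacing with zero each coordinate satisfying $|\xi_i|^2>384/m$. Then $\|\xi-\xi'\|_2\le1/8$, so $|h(\xi')|\ge1/4$.

The point $z=\sqrt{m/384}\,\xi'$ lies in $\D^n$ and satisfies $\|z\|_2^2\le m$ and $|h(z)|\ge m/1536$. For $v$ as in \eqref{eq:stable}, we have $\|v\|_2^2\le2j$. Therefore
\[
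|h(\lambda z+v)-\lambda^2h(z)|
\le2\|z\|_2\|v\|_2+\|v\|_2^2\le5\sqrt{jm}.
\]

\emph{The case $d\ge3$.}
Use the $\ell^2$ norm of the coefficients, normalized by $\|h\|_2=1$. Now \eqref{eq:balanced} reads $\sum_\alpha\alpha_i|h_\alpha|^2\le2d/m$. It follows that $\|\partial^\beta h\|_2^2\le C/m$ for every $\beta\ne0$.

Let $z$ be uniform on the unit torus. A monomial of degree at most $dr$ has at most $r^{dr}$ ordered factorizations into $r$ monomials. By Cauchy--Schwarz, every $\phi$ of degree at most $d$ therefore satisfies
\[
\E|\phi(z)|^{2r}=\|\phi^r\|_2^2\le r^{dr}\|\phi\|_2^{2r}.
\]
Take $r=4d$. By Markov's inequality, the event that $|\partial^\beta h(z)|>m^{-1/4}$ for some $\beta\ne0$ has probability $O((n+1)^dm^{-2d})=O(m^{-d})$. Since $\E|h|^4\le C$, this event contributes less than $1/2$ to $\E|h|^2=1$ when $m$ is large. Choose $z$ outside the event with $|h(z)|\ge1/2$. Taylor's formula gives
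\[
|h(\lambda z+v)-\lambda^dh(z)|
\le m^{-1/4}\sum_{r=1}^d\frac{j^r}{r!}\le2j^dm^{-1/4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:degree}
Let $h$ be an $m$-spread form of degree $d$ in at most $2dm$ variables, and let $K\ge1$. Suppose that $m\ge CK$ if $d\le2$, and that $m\ge CK^{16d}$ if $d\ge3$. Then every nonzero multiple $R$ of $h^K$ satisfies $\deg_{8d}R>(d-\frac14)K$.
\end{proposition}

\begin{proof}
Set $L=8d$ and $\rho=(K/(2dm))^{1/L}$, which is small when $C$ is large. Put
\[
j=dK\log(1/\rho)=2d^2m\rho^L\log(1/\rho)\in[1,m].
\]
By Lemma~\ref{lem:uncertainty}, it suffices to check that $\eta\le\rho^d$ in Lemma~\ref{lem:stable}. If $d\le2$, then
\[
\eta=O\bigl(\rho^{4d}\sqrt{\log(1/\rho)}\bigr).
\]
If $d\ge3$, then $\rho^d\ge(2dm)^{-1/8}$, whereas
\[
\eta=O\bigl(K^d(\log m)^dm^{-1/4}\bigr)=O\bigl((\log m)^dm^{-3/16}\bigr).
\]
In both cases the required inequality holds for large $C$.
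\end{proof}

\section{A covering bound and the support of the quotient}\label{sec:cover}

\begin{proposition}[Covering bound]\label{prop:cover}
Let $h\in\C[x]$ be $m$-spread of degree $d\ge1$, with $k\ge C$ and $m\ge Ck^{\chi(d)}$. If $R$ is a nonzero multiple of $h^{2k}$ and
\[
\supp R\subseteq F+\Delta_{(2d-1)k}
\]
for a finite set $F\subseteq\Z_{\ge0}^n$, then $|F|\ge(m/k)^{ck}$.
\end{proposition}

\begin{proof}
Passing to leading forms, we may assume that $h$ is homogeneous. Put
\[
K=2k,\quad r=(2d-1)k,\quad L=8d,\quad
k'=\Bigl\lfloor\frac{k}{2Ld}\Bigr\rfloor,\quad
m'=\lfloor\sqrt{mk}\rfloor.
\]
Suppose that $|F|<(m/k)^{k'/8}$. We will contradict Proposition~\ref{prop:degree}.

Fix $m$ pairwise coprime monomials of $h$, and call their sets of variables \emph{blocks}. Select $m'$ blocks uniformly at random. Call a pair in $F$ \emph{bad} if its members differ on at least $k'$ selected blocks and on at most $2r$ unselected blocks. List in a fixed order the blocks on which a given pair differs, and keep the first $2r+k'$ of them, or all if there are fewer. If the pair is bad, at least $k'$ of these are selected. The probability of this is at most
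\[
2^{2r+k'}(m'/m)^{k'}\le(k/m)^{k'/4},
\]
because $r=O(k')$ and $m/k$ is large. We can therefore fix a selection with no bad pair.

To \emph{eliminate} a set $Z$ of variables, choose a monomial $x_Z^a$ of least degree occurring in $R$. Replace $R$ by the coefficient of this monomial and $h$ by $h|_{x_Z=0}$. Provided the new $h$ is nonzero, the new $R$ is a nonzero multiple of the new $h^K$. In $F$, keep only the points with $a-\gamma_Z\in\Delta_r$. Their restrictions to the remaining variables still cover $\supp R$ in the same way.

First eliminate all variables outside the selected blocks. Any two retained points differ in at most $2r$ eliminated coordinates. Since there is no bad pair, they differ in fewer than $dk'$ remaining coordinates. Fix one retained point $\gamma^0$.

Next, as long as some remaining variable satisfies $\ord_{x_i}R<\gamma_i^0$, eliminate that variable. Every point retained after this step differs from $\gamma^0$ in coordinate $i$. Hence there are fewer than $dk'$ steps. Throughout the process, at least $m'-dk'\ge m'/2$ blocks stay intact, so $h$ stays nonzero.

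At the end, $\widetilde R=x^{-\gamma^0}R$ is a polynomial in the remaining variables, of which there are at most $dm'$. It is a multiple of $h^K$, because $h$ has no monomial factor. Each exponent of $\widetilde R$ has the form $(\gamma-\gamma^0)+\nu$, where $|\nu|\le r$ and $\gamma-\gamma^0$ has fewer than $dk'$ nonzero coordinates. Thus
\[
\deg_L\widetilde R\le Ldk'+r\le\bigl(d-\tfrac14\bigr)K.
\]
The form $h$ is $\lceil m'/2\rceil$-spread, and $m\ge Ck^{\chi(d)}$ ensures the hypothesis of Proposition~\ref{prop:degree}. This is the desired contradiction. Since $k'\ge k/(4Ld)$, we may take $c=1/(32Ld)$.
\end{proof}

We now compare two sets of coordinates. In the next statement, $C$ and $c$ are the constants of Proposition~\ref{prop:cover}, with $C\ge4$ and $c\le1/2$.

\begin{proposition}[Two-set estimate]\label{prop:complete}
Let $I,J\subseteq[n]$ be disjoint, with $|J|=m$. Suppose that $h\in\Q[x]$ has degree $d\ge1$ in $x_{I\cup J}$ and that, as a polynomial in $x_I$, it is $m$-spread of the same degree $d$. Let $k\ge C$ and $m\ge Ck^{\chi(d)}$. If $f\in\Q[x]$ is divisible by $h$ and $\wt(f)<(m/k)^{ck}$, then
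\[
P(\theta_J)(f/h)=0
\]
for some nonzero rational polynomial $P$ of degree at most $2k$.
\end{proposition}

\begin{proof}
We have
\[
\binom{m+2k}{2k}\Big/\binom{m+k}{k}\ge\Bigl(\frac m{2k}\Bigr)^k>\wt(f).
\]
Hence some nonzero $P$ of degree at most $2k$ vanishes at all the points $\gamma_J+\nu$, where $\gamma\in\supp f$, $\nu\in\Z_{\ge0}^J$, and $|\nu|\le k$. Put $w=P(\theta_J)(f/h)$, which is a polynomial. We show that $w=0$.

Write $\deg_I$ for the degree in $x_I$, extended to rational functions. In the expansion $h=\sum_\mu h_\mu x_J^\mu$, we have $\deg_Ih_0=d$ and $\deg_Ih_\mu\le d-|\mu|$. The geometric series therefore gives
\[
\frac1h=\sum_\nu E_\nu x_J^\nu,
\qquad\deg_IE_\nu\le-d-|\nu|,
\]
with $E_\nu$ rational in the variables outside $J$. For $\gamma\in\supp f$, set
\[
R_\gamma=h^{2k+1}x^{-\gamma}P(\theta_J)(x^\gamma/h)
=h^{2k+1}\sum_{|\nu|>k}P(\gamma_J+\nu)E_\nu x_J^\nu.
\]
The first expression shows that $R_\gamma$ is a polynomial, since $\deg P\le2k$. The second shows that $\deg_IR_\gamma\le(2d-1)k$. Moreover,
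\[
h^{2k+1}w=\sum_\gamma f_\gamma x^\gamma R_\gamma.
\]

Suppose $w\ne0$. Give generic complex values to the variables outside $I$, so that $w$ remains nonzero and $h$ remains $m$-spread of degree $d$. We obtain a nonzero multiple of $h^{2k}$ whose support is covered by $\wt(f)$ translates of $\Delta_{(2d-1)k}$. This contradicts Proposition~\ref{prop:cover}.
\end{proof}

\section{Divisors in few variables}\label{sec:few}

Let $Q_0,\ldots,Q_d\in\Q[x]$ have degree at most $d$, and write $Q^\varepsilon=\prod_aQ_a^{\varepsilon_a}$. We consider expressions
\begin{equation}\label{eq:expression}
G=\sum_{\iota=1}^Nc_\iota\,x^{\gamma_\iota}Q^{\varepsilon_\iota},
\end{equation}
in which $n$, $|\gamma_\iota|$, $|\varepsilon_\iota|$, and all bit lengths are at most $N$. Expanding $G$ may take $N^{\Omega(n)}$ steps. We avoid this by integrating $G^2$, using the familiar reduction of moments through integration by parts.

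\begin{lemma}\label{lem:moments}
Whether $G=0$ can be decided deterministically in time $2^{O(n)}N^{O(1)}$.
\end{lemma}

\begin{proof}
Put $M=d+1$. For $r\in\{0,\ldots,M-1\}^n$, define a linear functional $\mathcal L_r$ on polynomials by
\[
\mathcal L_r(x^{r+M\nu})=\prod_{i=1}^n\prod_{l=0}^{\nu_i-1}\frac{r_i+1+Ml}{M},
\]
and by zero on monomials whose exponent is not congruent to $r$ modulo $M$. It satisfies
\begin{equation}\label{eq:parts}
M\,\mathcal L_r(x_i^M\phi)=\mathcal L_r(\phi+\theta_i\phi).
\end{equation}
By integration by parts, the functional
\[
\mathcal L(\phi)=\int_{(0,\infty)^n}\phi(x)\,e^{-\sum_ix_i^M}\,dx
\]
satisfies the same identity. Hence $\mathcal L=\sum_r\mathcal L(x^r)\mathcal L_r$. If $G\ne0$, then $\mathcal L(G^2)>0$. Consequently, $G=0$ if and only if all $M^n$ rational numbers $\mathcal L_r(G^2)$ vanish.

It remains to compute $\mathcal L_r(x^\gamma Q^\varepsilon)$ for $|\gamma|,|\varepsilon|\le2N$. Fix $r$ and $\gamma$, and form the table
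\[
\mu(\beta,\varepsilon)=\mathcal L_r(x^{\gamma+\beta}Q^\varepsilon),
\qquad|\beta|\le nd+d,\quad|\varepsilon|\le2N.
\]
The entries with $\varepsilon=0$ are explicit. Let $\varepsilon\ne0$, and write $e_i$, $e_a$ for unit vectors. If $|\beta|\le nd$, choose $a$ with $\varepsilon_a>0$ and use
\[
\mu(\beta,\varepsilon)=\sum_\alpha(Q_a)_\alpha\,\mu(\beta+\alpha,\varepsilon-e_a).
\]
If $|\beta|>nd$, then $\beta_i\ge M$ for some $i$. With $\beta'=\beta-Me_i$, identity \eqref{eq:parts} gives
\[
M\mu(\beta,\varepsilon)=(\gamma_i+\beta_i'+1)\,\mu(\beta',\varepsilon)
+\sum_{a:\,\varepsilon_a>0}\varepsilon_a\sum_\alpha\alpha_i(Q_a)_\alpha\,\mu(\beta'+\alpha,\varepsilon-e_a).
\]
Here $|\beta'+\alpha|<|\beta|$, because $|\alpha|\le d<M$. In both cases the right side uses only entries of the table. We can thus fill it by induction, first on $|\varepsilon|$ and then on $|\beta|$.

The table has $2^{O(n)}N^{O(1)}$ entries. By its definition, each is a rational number of bit length $N^{O(1)}$.
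\end{proof}

The following lemma is a form of Forbes's small-support theorem \cite{Forbes}. We reproduce his shifted-derivative argument. It is needed only for $d\ge3$.

\begin{lemma}\label{lem:forbes}
If $G\ne0$, there is $T\subseteq[n]$ with $|T|\le C\log N$ such that $G$ remains nonzero when all variables outside $T$ are set to $1$.
\end{lemma}

\begin{proof}
Put $u_i=x_i-1$, and let $u^\kappa$ be the least monomial of $G$ in a graded monomial order. Let $T=\{i:\kappa_i>0\}$ and $t=|T|$. Setting the other variables to $1$ preserves this monomial. Make this substitution and discard the terms of \eqref{eq:expression} that vanish. Let $\Pi$ be the product of the $Q_a$ that remain nonzero, so that $\deg\Pi\le b:=d(d+1)$.

Fix $a\le t/2$. Consider the polynomials
\[
u^\nu\Bigl(\prod_{i\in A}\theta_i\Bigr)G,
\qquad A\subseteq T,\quad|A|=a,\quad\nu\in\Z_{\ge0}^{T\setminus A},\quad|\nu|\le t.
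\]
Their least monomials are $u^{\kappa+\nu}\prod_{i\in A}u_i^{-1}$. These are distinct, so the polynomials are linearly independent. By the product rule, each is a sum of terms $x^{\gamma_\iota}Q^{\varepsilon_\iota}\Pi^{-a}\phi_\iota$ with $\deg\phi_\iota\le t+ba$. Hence
\[
\binom ta\binom{2t-a}{t}\le N\binom{2t+ba}{t}
\le N\,3^{(b+1)a}\binom{2t-a}{t}.
\]
Taking $a=\lfloor t/(2\cdot3^{b+1})\rfloor$ and using $\binom ta\ge(t/a)^a$ gives $2^a\le N$. Thus $t=O(\log N)$.
\end{proof}

\section{The algorithm and proof of the main theorem}\label{sec:proof}

We begin with a standard way of listing candidate factors; compare \cite{KRS,DST}. It uses the fact that a bivariate rational polynomial can be factored deterministically in time polynomial in its degree and coefficient bit length \cite{Kaltofen}.

\begin{lemma}\label{lem:list}
Given $f\ne0$ of size at most $N$, one can compute in time $N^{O(1)}$ a list that contains, up to scalars, every divisor of $f$ of degree at most $d$.
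\end{lemma}

\begin{proof}
Fixing one variable at a time, find $a\in\{0,\ldots,N\}^n$ at which the leading form of $f$ is nonzero. Put $\omega_i=\sum_{r=0}^di^r(dn^d+1)^r$. For $|\alpha|\le d$, the number $\omega\cdot\alpha$ determines the power sums $\sum_i\alpha_ii^r$ with $0\le r\le d$, and hence determines $\alpha$.

Substitute $x_i=a_iy+t^{\omega_i}$ in $f$, and factor the resulting bivariate polynomial. Its leading coefficient in $y$ is constant, so each irreducible factor involves $y$. The image of a divisor of degree at most $d$ is therefore, up to a scalar, a product of at most $d$ of these factors. Enumerate all such products. The divisor is recovered from its image by setting $y=0$ and decoding the exponents of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Polynomials of degree at most $d$ have $N^{O(1)}$ terms. We can therefore factor $h$ by Lemma~\ref{lem:list} and trial division. If $q$ is irreducible and $\partial_{x_i}q\ne0$, then
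\begin{equation}\label{eq:multiplicity}
q^e\mid f
\quad\Longleftrightarrow\quad
q\mid\partial_{x_i}^af\quad\text{for }0\le a<e.
\end{equation}
Thus we may assume that $h$ is irreducible of degree $d$. Treating separately the coefficients of $f$ with respect to the variables absent from $h$, we may also assume that $h$ involves all $n$ variables. These reductions replace $N$ by $N^{O(1)}$.

Put $\ell=\log N$. We will choose large constants $C_1$ and $C_2$, in this order.

\emph{Case 1: $n<C_2\ell^{\chi(d)}$.}
Write $h=\sum_{a=0}^tQ_ax_1^a$, where $t\ge1$, $Q_t\ne0$, and the $Q_a$ do not involve $x_1$. Introduce new variables $q_0,\ldots,q_t$, and divide $q_t^Nf$ by $\sum q_ax_1^a$ with respect to $x_1$. The remainder has $N^{O(1)}$ terms and is computed in polynomial time, since $t\le d$.

Substituting $q_a=Q_a$ formally gives an expression $G$ of the form \eqref{eq:expression}, with $N^{O(1)}$ in place of $N$. It is congruent to $Q_t^Nf$ modulo $h$ and has degree less than $t$ in $x_1$. As $h$ is irreducible, $h\mid f$ if and only if $G=0$.

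If $n=O(\ell)$, Lemma~\ref{lem:moments} decides this in polynomial time. This covers the whole case when $d\le2$. Otherwise, apply Lemma~\ref{lem:moments} to each restriction allowed by Lemma~\ref{lem:forbes}. There are $n^{O(\ell)}=N^{O(\log\log N)}$ restrictions, and each takes polynomial time.

\emph{Case 2: $n\ge C_2\ell^{\chi(d)}$.}
We first construct $I$ and $J$. Every variable occurs in $h$ and none divides it, so every coordinate is nonzero on $\Lambda(h)$. This space has a basis of differences of exponents, each with at most $2d$ nonzero coordinates. Hence $\dim\Lambda(h)\ge n/(2d)$. By linear algebra, find $X\subseteq[n]$ with $|X|\ge n/(2d)$ such that $\Lambda(h)$ projects onto $\C^X$.

Put $m=\lfloor n/(8d^3)\rfloor$. Regard $h$ as a polynomial in $x_X$, of degree $d'$, and greedily choose a maximal family of pairwise coprime monomials of degree $d'$. If it has fewer than $2m$ members, remove their variables from $X$ and repeat. By maximality, each removal lowers $d'$. Up to $d$ removals delete at most $2md^2\le n/(4d)$ variables, so $X$ remains nonempty and $d'\ge1$. The process therefore stops with a family of at least $2m$ monomials.

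Let $I$ consist of the variables of $m$ of these monomials. Form $J$ by taking one variable from each of $m$ others. Then $J$ satisfies the hypothesis of Proposition~\ref{prop:sound}, and $I,J$ satisfy the degree hypothesis of Proposition~\ref{prop:complete}, with $d'$ in place of $d$.

Next put
\[
\lambda=n/\ell,
\qquad
k=\lceil C_1\ell/\log\lambda\rceil.
\]
Since $\lambda\le N$, we have $C_1\le k\le2C_1\ell/\log\lambda$. For large $C_2$, it follows that
\[
m\ge Ck^{\chi(d)},
\qquad
\lambda\le m/k\le n/k\le\lambda^2.
\]
In particular, $(m/k)^{ck}\ge N^{cC_1}>\wt(f)$ when $C_1$ is large. Here $C$ and $c$ are chosen to work for all $d'\le d$. Propositions~\ref{prop:sound} and~\ref{prop:complete} now prove \eqref{eq:criterion}.

The algorithm therefore accepts exactly when the polynomials
\[
h^{2k+1}\theta_J^\mu(f/h),\qquad|\mu|\le2k,
\]
are linearly dependent. To compute them, put $A_\mu=h^{|\mu|+1}\theta_J^\mu(f/h)$ and use
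\[
A_0=f,\qquad
A_{\mu+e_j}=h\,\theta_jA_\mu-(|\mu|+1)(\theta_jh)A_\mu.
\]
All the resulting polynomials are supported in $\supp f+\Delta_{2dk}$ and have coefficients of polynomial bit length. Finally,
\[
|\Delta_{2dk}|=\binom{n+2dk}{2dk}\le(e+en/k)^{2dk}=\lambda^{O(k)}=N^{O(1)}.
\]
This also bounds the number of indices $\mu$. Gaussian elimination thus decides the dependence in polynomial time.

This proves the assertions about divisibility. To find the factors of degree at most $d$, test each irreducible polynomial in the list of Lemma~\ref{lem:list}, and determine its multiplicity from \eqref{eq:multiplicity}.
\end{proof}

\section{Optimality and the remaining range}\label{sec:limits}

The covering bound is optimal up to the constant $c$. If $h$ has $O(m)$ variables and $m\ge2k$, then $h^{2k}$ itself has only $(m/k)^{O(k)}$ terms. The bound also requires characteristic zero. In characteristic $p\ge2k$, the polynomial $x_1^p+\cdots+x_m^p$ is a multiple of $(x_1+\cdots+x_m)^{2k}$ with only $m$ terms.

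The order of the operator in Proposition~\ref{prop:complete} is likewise optimal up to a constant factor. Let $|I|=|J|=m$ and $1\le r\le m/2$, and put
\[
a=\sum_{i\in I}x_i,\qquad b=\sum_{j\in J}x_j,\qquad h=a-b,\qquad f=a^{r+1}-b^{r+1}.
\]
Then $\log\wt(f)\asymp r\log(m/r)$. The support of $f/h=\sum_{l=0}^ra^{r-l}b^l$ projects onto all $\nu\in\Z_{\ge0}^J$ with $|\nu|\le r$. No nonzero polynomial of degree at most $r$ vanishes on this set.

The distinction between $d=2$ and $d\ge3$ arises only in Lemma~\ref{lem:stable}. If Proposition~\ref{prop:degree} holds under the hypothesis $m\ge CK$ in every degree, then the same algorithm runs in polynomial time for every fixed $d$. We have proved this only for $d\le2$.

\end{document}
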